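\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Convergence for Two Timescale Stochastic
Approximation with Controlled Markov Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Karmakar and Bhatnagar
on two time-scale stochastic approximation with controlled Markov noise. A
difference quotient of a limit path is an average of the drift against a
probability measure. As the time window shrinks, this measure becomes an ergodic
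occupation measure. This one observation yields the limiting differential
inclusions on both time-scales, without relaxed controls, auxiliary differential
equations or Gronwall estimates. The Lipschitz and Lyapunov function hypotheses
of the original theorem are not used.
\end{abstract}

\section{Introduction}

A two time-scale stochastic approximation algorithm runs two noisy recursions
side by side, with the steps of one negligible compared with those of the other.
The faster recursion should then settle at an equilibrium determined by the
slower iterate, and the slower one should move as though this had already
happened. Borkar \cite{borkartt} proved this for martingale difference noise.

In reinforcement learning the updates also depend on a Markov process, whose
transitions may be influenced by the iterates and by a further control. Karmakar
and Bhatnagar \cite{KB} treated this situation, allowing periodicity and several
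invariant distributions, and applied their result to off-policy temporal
difference learning. They showed that the faster iterate tracks its equilibrium,
and that the slower iterate converges to an internally chain transitive set of a
differential inclusion, obtained by averaging the drift over ergodic occupation
measures.

Their proof follows the single time-scale analysis of Borkar \cite{borkar}. The
noise is regarded as a relaxed control, that is, as a point in a compact space of
measure-valued functions of time. Gronwall estimates show that the iterates track
a differential equation driven by this control, and that its solutions depend
continuously on the control. One then identifies the limiting controls and
invokes the limit set theory of Bena\"im, Hofbauer and Sorin \cite{BHS}. All of
this is done on each of the two time-scales.

Here we prove the same theorem without these constructions. A differential
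inclusion is a condition on the derivative at one instant at a time. It therefore
suffices to find one occupation measure for each instant, with no regularity in
time, and this measure can be read off from a difference quotient
(Lemma~\ref{avg}). The tools needed are the convergence of $L^2$-bounded
martingales, the Arzel\`a--Ascoli theorem, the almost everywhere
differentiability of Lipschitz functions on $\R$, and the weak sequential
compactness of the probability measures on a compact metric space.

The closest later work is that of Yaji and Bhatnagar \cite{YB1,YB2}, who allow
set-valued drifts and attractors. They already observed that continuity of the
drift can replace the Lipschitz condition. They also remove the additive noise at
the outset and include the faster iterate in the occupation measure, as we do.
Borkar \cite{borkargen} treats faster iterates that need not converge. These
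proofs still pass through the space of relaxed controls and the limit set theorem
of \cite{BHS}. Mahadevan et al.\ \cite{MCLZ} prove boundedness as well as
convergence in a different setting, with Lipschitz drifts and a Markov chain that
has a unique stationary distribution.

Our ingredients are classical, and the contribution is the short route through
them. Limits of shifted paths go back to Kushner and Clark \cite{KC}. Identifying
a limiting drift through local occupation measures is the idea behind the weak
convergence methods of Kushner and Shwartz \cite{KS} and Kurtz \cite{kurtz}; see
also \cite[Chapter~8]{KY}. Studying a Lipschitz limit at its points of
differentiability is customary for fluid limits \cite{dai}. The martingales in
Lemma~\ref{noise} are those of \cite{borkar,KB}. Lemmas~\ref{ict} and~\ref{attr}
are versions of results in \cite{BHS}, and we include their proofs.

Section~\ref{sec_def} gives the definitions and assumptions and states the
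theorem. Section~\ref{mres} proves it. Section~\ref{disc} compares the
assumptions and the argument with those of \cite{KB}, and Section~\ref{concl}
concludes. Results of \cite{KB} are numbered as in the arXiv version.

\section{Background, Problem Definition, and Assumptions}
\label{sec_def}

\subsection{\textit{Definition and Notation}}

Norms are Euclidean. Let $H$ map points of $\R^m$ to subsets of $\R^m$. A
\emph{solution} of the differential inclusion (d.i.)
\begin{equation}\label{di}
\dot y(t)\in H(y(t))
\end{equation}
is a locally absolutely continuous $y:\R\to\R^m$ satisfying \eqref{di} for almost
every $t$. For $O\subset\R^m$, let $\Phi_t(O)$ be the set of values $y(t)$ of
solutions with $y(0)\in O$. We use the following notions from \cite{BHS,KB}. A
compact set $A$ is
\begin{enumerate}[label=(\roman*)]
\item \emph{invariant} if each of its points lies on a solution that stays in $A$
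at all times;
\item \emph{internally chain transitive} if for all $p,q\in A$ and
$\epsilon,T>0$ there are solutions $y_1,\dots,y_N$ and times
$\tau_1,\dots,\tau_N>T$ such that $y_l([0,\tau_l])\subset A$ for all $l$ and
\[
\|y_1(0)-p\|\le\epsilon,\qquad
\|y_l(\tau_l)-y_{l+1}(0)\|\le\epsilon\quad(l<N),\qquad
\|y_N(\tau_N)-q\|\le\epsilon;
\]
\item an \emph{attractor} if it is invariant and has a neighbourhood $O$ with
$\sup_{v\in\Phi_t(O)}\dist(v,A)\to0$ as $t\to\infty$;
\item a \emph{global attractor} if it is an attractor and
$\bigcap_{t\ge0}\overline{\bigcup_{s\ge t}\Phi_s(\{v\})}\subset A$ for all
$v\in\R^m$.
\end{enumerate}
We also call a compact set $A$ \emph{stable} if for each $\epsilon>0$ there is an
open $O\supset A$ such that $\Phi_t(O)$ lies within distance $\epsilon$ of $A$
for all large $t$. Attractors are stable, and so are Lyapunov stable equilibria
of an ordinary differential equation. If $A$ is a global attractor, then every
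bounded solution tends to $A$ as $t\to\infty$, since by (iv) all its accumulation
points lie in $A$.

Give $C(\R;\R^m)$ the metrizable topology of uniform convergence on compact
intervals. For a bounded Lipschitz path $Y:\R\to\R^m$, define the \emph{limit
set} and the set of \emph{limit paths} by
\[
L(Y)=\bigcap_{t\ge0}\overline{\{Y(s):s\ge t\}},\qquad
\cL(Y)=\bigcap_{t\ge0}\overline{\{Y(s+\cdot):s\ge t\}}.
\]
Thus the limit paths are the limits of $Y(s_j+\cdot)$ along sequences
$s_j\to\infty$. By the Arzel\`a--Ascoli theorem, every sequence $s_j\to\infty$
has a subsequence along which such a limit exists, and $\cL(Y)$ is compact. It is
also invariant under time shifts in both directions. Hence
\begin{equation}\label{values}
L(Y)=\{y(t):y\in\cL(Y)\}\qquad\text{for every }t\in\R.
\end{equation}

\begin{lem}\label{ict}
Let $Y$ be bounded and Lipschitz. If every limit path of $Y$ solves \eqref{di},
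then $L(Y)$ is invariant and internally chain transitive.
\end{lem}
\begin{proof}
Invariance follows from \eqref{values}. Fix $p,q\in L(Y)$ and $\epsilon,T>0$.
There is $s_0$ such that for each $s\ge s_0$ some $y^s\in\cL(Y)$ is within
$\epsilon/2$ of $Y(s+\cdot)$ on $[0,2T]$. Indeed, otherwise some sequence
$Y(s_j+\cdot)$ with $s_j\to\infty$ would have no convergent subsequence. Choose
$s\ge s_0$ and $s'>s+T$ with $\|Y(s)-p\|\le\epsilon/2$ and
$\|Y(s')-q\|\le\epsilon/2$. Write $s'-s=N\tau$ with $N$ an integer and
$T<\tau\le2T$. The solutions $y_l=y^{s+(l-1)\tau}$, $1\le l\le N$, stay in
$L(Y)$. The points $y_l(0)$ and $y_l(\tau)$ are within $\epsilon/2$ of
$Y(s+(l-1)\tau)$ and $Y(s+l\tau)$ respectively. This gives (ii) with all
$\tau_l=\tau$.
\end{proof}

\begin{lem}\label{attr}
Let $\cK\subset C(\R;\R^m)$ be a compact, shift-invariant set of solutions of
\eqref{di}, each of which tends to the stable set $A$ as $t\to\infty$. Then
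$y(0)\in A$ for every $y\in\cK$.
\end{lem}
\begin{proof}
Choose $r_j\to\infty$ such that $y(\cdot-r_j)$ converges to some $v\in\cK$. Given
$\epsilon>0$, take $O$ from the definition of stability. Since $v$ tends to $A$,
we have $v(t_0)\in O$ for some $t_0$. For large $j$ it follows that
$y(t_0-r_j)\in O$, so $y(0)\in\Phi_{r_j-t_0}(O)$. Hence
$\dist(y(0),A)\le\epsilon$.
\end{proof}

\subsection{\textit{Problem Definition}}

Write $x=(\theta,w)\in\R^d\times\R^k$. The iterates $x_n=(\theta_n,w_n)$ obey
\begin{align*}
\theta_{n+1}&=\theta_n+a(n)\big[h(x_n,Z^{(1)}_n)+M^{(1)}_{n+1}\big],\\
w_{n+1}&=w_n+b(n)\big[g(x_n,Z^{(2)}_n)+M^{(2)}_{n+1}\big].
\end{align*}
Each assumption below is implied by the assumption with the same label in
\cite{KB}. Throughout, $i\in\{1,2\}$.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item The noise $Z^{(i)}_n$ and the control $A^{(i)}_n$ take values in compact
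metric spaces $S^{(i)}$ and $U^{(i)}$. With
$\xi^{(i)}_n=(x_n,Z^{(i)}_n,A^{(i)}_n)$, the conditional law of $Z^{(i)}_{n+1}$
given $\xi^{(i)}_0,\dots,\xi^{(i)}_n$ is $p^{(i)}(\cdot\mid\xi^{(i)}_n)$.
\item The maps $h:\R^{d+k}\times S^{(1)}\to\R^d$ and
$g:\R^{d+k}\times S^{(2)}\to\R^k$ are continuous.
\item $\{M^{(i)}_n\}$ is a martingale difference sequence for a filtration
$\{\mathcal F_n\}$ to which $\{x_n\}$ is adapted, and
$E[\|M^{(i)}_{n+1}\|^2\mid\mathcal F_n]\le K(1+\|x_n\|^2)$ for a constant $K$.
\item The step sizes are positive, non-increasing sequences of numbers with
\[
\sum_na(n)=\sum_nb(n)=\infty,\qquad\sum_n\big(a(n)^2+b(n)^2\big)<\infty,\qquad
a(n)/b(n)\to0.
\]
\item The kernel $p^{(i)}(\cdot\mid x,z,u)$ is weakly continuous in $(x,z,u)$.
\end{enumerate}
For $f\in C(S^{(i)})$ define
\[
\Delta_if(x,z,u)=\int f(z')\,p^{(i)}(dz'\mid x,z,u)-f(z).
\]
This function is continuous by (A5), and $|\Delta_if|\le2\|f\|_\infty$. The set
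$D^{(i)}(x)$ of \emph{ergodic occupation measures} consists of the probability
measures $\nu$ on $S^{(i)}\times U^{(i)}$ such that
\begin{equation}\label{eom}
\int\Delta_if(x,z,u)\,\nu(dz,du)=0\qquad\text{for all }f\in C(S^{(i)}).
\end{equation}
If $\nu$ is disintegrated as $\Psi(dz)\pi(z,du)$, then \eqref{eom} says exactly
that $\Psi$ is invariant under the stationary randomized control $\pi$ when the
iterates are frozen at $x$. So these are the sets used in \cite{KB}. It is enough
to check \eqref{eom} for a dense set of $f$.

\subsection{\textit{Other assumptions and the convergence theorem}}

The \emph{faster d.i.}\ with parameter $\theta$ is
\begin{equation}\label{fast}
\dot w(t)\in\hat g(\theta,w(t)),\qquad
\hat g(\theta,w)=\Big\{\int g(\theta,w,z)\,\nu(dz,du):
\nu\in D^{(2)}(\theta,w)\Big\}.
\end{equation}
\begin{enumerate}[label=\textbf{(A\arabic*)},start=6]
\item For every $\theta\in\R^d$, \eqref{fast} has a global attractor consisting
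of a single point $\lambda(\theta)$.
\item $\sup_n\|x_n\|<\infty$ almost surely.
\end{enumerate}
The \emph{slower d.i.}\ is
\begin{equation}\label{slow}
\dot\theta(t)\in\hat h(\theta(t)),\qquad
\hat h(\theta)=\Big\{\int h(\theta,\lambda(\theta),z)\,\nu(dz,du):
\nu\in D^{(1)}(\theta,\lambda(\theta))\Big\}.
\end{equation}
Let $\bar\theta(\cdot)$ be the piecewise linear path that takes the value
$\theta_n$ at time $\sum_{m<n}a(m)$, and let
$A_0=\bigcap_{t\ge0}\overline{\{\bar\theta(s):s\ge t\}}$. The next three
statements contain Theorem~2.6, Corollary~1 and Theorem~2.7 of \cite{KB}
respectively.

\begin{thm}[Slower timescale result]\label{main}
Assume (A1)--(A7). Almost surely, $A_0$ is an invariant, internally chain
transitive set of \eqref{slow}, and
\[
(\theta_n,w_n)\to\{(\theta,\lambda(\theta)):\theta\in A_0\}.
\]
The set on the right is exactly the set of accumulation points of the iterates.
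\end{thm}

\begin{cor}\label{cor}
If in addition \eqref{slow} has a global attractor $A_1$, then almost surely
$A_0\subset A_1$, and so
$(\theta_n,w_n)\to\{(\theta,\lambda(\theta)):\theta\in A_1\}$.
\end{cor}

For local attractors, (A6) is replaced by the following assumption.
\begin{enumerate}[label=\textbf{(A\arabic*)$'$},start=6]
\item For every $\theta\in\R^d$, a point $\lambda(\theta)$ and a set
$G_\theta\subset\R^k$ are given such that $\{\lambda(\theta)\}$ is stable for
\eqref{fast} and every solution starting in $G_\theta$ tends to
$\lambda(\theta)$.
\end{enumerate}
This covers the case considered in \cite{KB}, where \eqref{fast} is an ordinary
differential equation and $\lambda(\theta)$ is an asymptotically stable
equilibrium with domain of attraction $G_\theta$.

\begin{thm}[Local attractors]\label{local}
Assume (A1)--(A5), (A6)$'$ and (A7). The conclusions of Theorem~\ref{main} hold
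almost surely on the event that $w_n$ eventually stays in a compact set
$B\subset\bigcap_\theta G_\theta$, which may depend on the sample point.
\end{thm}

\section{Main Results}
\label{mres}

To treat both recursions at once, put $c_1=a$, $c_2=b$, $F_1=h$ and $F_2=g$.
Probability enters only through the first lemma.

\begin{lem}\label{noise}
For $i=1,2$ and $f\in C(S^{(i)})$, the series
\[
\sum_nc_i(n)M^{(i)}_{n+1}\qquad\text{and}\qquad
\sum_nc_i(n)\,\Delta_if(\xi^{(i)}_n)
\]
converge almost surely.
\end{lem}
\begin{proof}
We drop the index $i$. For each integer $R$, the partial sums of
$\sum_nc(n)\mathbf 1_{\{\|x_n\|\le R\}}M_{n+1}$ form an $L^2$-bounded martingale
by (A3) and (A4), so they converge almost surely. By (A7), almost surely the
first series coincides with one of these. For the second, write
\[
\Delta f(\xi_n)=\Big[\int f(z')\,p(dz'\mid\xi_n)-f(Z_{n+1})\Big]
+\big[f(Z_{n+1})-f(Z_n)\big].
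\]
By (A1), the first bracket is a bounded martingale difference for the filtration
generated by $\{\xi_n\}$. Its sum with weights $c(n)$ is therefore another
$L^2$-bounded martingale. The second bracket has bounded partial sums and
$c(n)\downarrow0$, so its weighted sum converges by Dirichlet's test.
\end{proof}

Choose countable dense sets $\cC_i\subset C(S^{(i)})$. \emph{From now on, fix a
sample point} at which the iterates stay in some closed ball $Q$ and the series
of Lemma~\ref{noise} converge for $i=1,2$ and all $f\in\cC_i$. Almost every
sample point has these properties. For Theorem~\ref{local}, take the point in the
event stated there. Let $\Lambda$ be the compact set of accumulation points of
$\{x_n\}$. We regard $F_i$ as a continuous function on the compact space
$E_i=Q\times S^{(i)}\times U^{(i)}$, and let $C$ bound both $\|F_1\|$ and
$\|F_2\|$.

We remove the additive noise by setting
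\[
x^\circ_n=x_n+\Big(\sum_{m\ge n}a(m)M^{(1)}_{m+1},\
\sum_{m\ge n}b(m)M^{(2)}_{m+1}\Big).
\]
Then $x^\circ_n-x_n\to0$ and
\begin{equation}\label{incr}
x^\circ_{n+1}-x^\circ_n=\big(a(n)F_1(\xi^{(1)}_n),\ b(n)F_2(\xi^{(2)}_n)\big).
\end{equation}
The two clocks are $t_i(n)=\sum_{m<n}c_i(m)$. Let
$X_i=(\Theta_i,W_i):\R\to\R^d\times\R^k$ equal $x^\circ_n$ at time $t_i(n)$, be
affine between these times, and be constant on $(-\infty,0]$. For
$t_i(n)\le t<t_i(n+1)$, put $n_i(t)=n$ and $\xi_i(t)=\xi^{(i)}_n$. The increments
\eqref{incr} tend to zero, so
\begin{equation}\label{close}
X_i(t)-x_{n_i(t)}\to0\qquad(t\to\infty).
\end{equation}
In particular, $X_1$ and $X_2$ are bounded, and each has $\Lambda$ as its set of
accumulation points as $t\to\infty$. For $t>0$ other than the interpolation
times, \eqref{incr} gives
\begin{equation}\label{slopes}
\dot\Theta_1(t)=F_1(\xi_1(t)),\qquad
\dot W_2(t)=F_2(\xi_2(t)),\qquad
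\|\dot\Theta_2(t)\|\le C\,\frac{a(n_2(t))}{b(n_2(t))}.
\end{equation}
Hence $\Theta_1$ and $X_2$ are Lipschitz, and $\dot\Theta_2(t)\to0$ as
$t\to\infty$.

\begin{lem}[Averaging]\label{avg}
Let $i\in\{1,2\}$ and $s_j\to\infty$. Suppose that $X_i(s_j+\cdot)$ converges
pointwise to a continuous path $\tilde x=(y_1,y_2):\R\to\R^d\times\R^k$. Then
$y_i$ is Lipschitz, and at every $t$ where it is differentiable,
\[
\dot y_i(t)=\int F_i(\tilde x(t),z)\,\nu(dz,du)
\qquad\text{for some }\nu\in D^{(i)}(\tilde x(t)).
\]
\end{lem}
\begin{proof}
By \eqref{slopes}, $y_i$ is a pointwise limit of $C$-Lipschitz functions, so it
is $C$-Lipschitz. Replacing $s_j$ by $s_j+t$ and discarding finitely many terms,
we may assume that $t=0$ and $s_j\ge0$. Put $x^*=\tilde x(0)$. For $\delta>0$,
define probability measures $\mu_{j,\delta}$ on $E_i$ by
\[
\int\varphi\,d\mu_{j,\delta}
=\frac1\delta\int_{s_j}^{s_j+\delta}\varphi(\xi_i(s))\,ds,
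\qquad\varphi\in C(E_i).
\]
Let $\mu_\delta$ be a subsequential weak limit of $\mu_{j,\delta}$ as
$j\to\infty$. Then
\begin{align}
\int F_i\,d\mu_\delta&=\frac{y_i(\delta)-y_i(0)}{\delta},\label{id1}\\
\int\Delta_if\,d\mu_\delta&=0\qquad(f\in\cC_i),\label{id2}\\
\int\|x-x^*\|\,\mu_\delta(dx,dz,du)
&=\frac1\delta\int_0^\delta\|\tilde x(s)-x^*\|\,ds.\label{id3}
\end{align}
Identity \eqref{id1} follows by integrating \eqref{slopes} over
$[s_j,s_j+\delta]$. For \eqref{id2}, the function
$r\mapsto\int_0^r\Delta_if(\xi_i(s))\,ds$ linearly interpolates the partial sums
of the second series in Lemma~\ref{noise}. It therefore has a finite limit, and
its increments over $[s_j,s_j+\delta]$ tend to zero. Identity \eqref{id3} follows
from \eqref{close} and bounded convergence.

Now let $\mu$ be a weak limit of $\mu_\delta$ along some sequence
$\delta\downarrow0$. The right side of \eqref{id3} tends to zero because
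$\tilde x$ is continuous. So $\mu$ is carried by
$\{x^*\}\times S^{(i)}\times U^{(i)}$. Let $\nu$ be its marginal on
$S^{(i)}\times U^{(i)}$. In the limit, \eqref{id2} gives $\nu\in D^{(i)}(x^*)$,
and \eqref{id1} gives $\int F_i(x^*,z)\,\nu(dz,du)=\dot y_i(0)$.
\end{proof}

\begin{lem}[Faster timescale result]\label{fastlem}
If $(\theta,w)\in\Lambda$, then $w=\lambda(\theta)$.
\end{lem}
\begin{proof}
Since $\dot\Theta_2(t)\to0$, every limit path of $X_2$ has a constant first
component. Let
\[
\cK=\{y\in C(\R;\R^k):(\theta,y(\cdot))\in\cL(X_2)\}.
\]
This set is compact and shift-invariant, and by \eqref{values} it contains a path
with $y(0)=w$. Its members are bounded, and they solve \eqref{fast} by
Lemma~\ref{avg} with $i=2$. They all tend to $\lambda(\theta)$: under (A6)
because they are bounded, and under (A6)$'$ because they take values in
$B\subset G_\theta$. In both cases $\{\lambda(\theta)\}$ is stable, so
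Lemma~\ref{attr} gives $w=\lambda(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{local}]
Since $x_n^\circ-x_n\to0$, we have $\bar\theta(t)-\Theta_1(t)\to0$. So
$A_0=L(\Theta_1)$, which is the projection of $\Lambda$ to $\R^d$.
Lemma~\ref{fastlem} now gives
\[
\Lambda=\{(\theta,\lambda(\theta)):\theta\in A_0\}.
\]
The bounded sequence $\{x_n\}$ converges to its set of accumulation points, which
proves the convergence statement. Moreover, $\lambda$ is continuous on $A_0$,
because its graph $\Lambda$ over $A_0$ is compact.

Let $y=\lim_j\Theta_1(s_j+\cdot)$ be any limit path of $\Theta_1$. It takes
values in $A_0$. For each $t$, every accumulation point of the bounded sequence
$X_1(s_j+t)$ lies in $\Lambda$ and has first component $y(t)$. Hence
\[
X_1(s_j+t)\to\big(y(t),\lambda(y(t))\big),
\]
and this limit is continuous in $t$. By Lemma~\ref{avg} with $i=1$, $y$ solves
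\eqref{slow}. By Lemma~\ref{ict}, $A_0=L(\Theta_1)$ is invariant and internally
chain transitive for \eqref{slow}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The members of $\cL(\Theta_1)$ are bounded solutions of \eqref{slow}, so they
tend to $A_1$. Lemma~\ref{attr} and \eqref{values} give $A_0\subset A_1$.
\end{proof}

\section{Discussion on the assumptions and the proof}
\label{disc}

Three hypotheses of \cite{KB} were not used. The first is the Lipschitz condition
on $h$ and $g$; as noted above, \cite{YB2} also dispenses with it. In particular,
Theorem~\ref{main} covers the state-dependent Lipschitz condition (A2)$'$ of
\cite[Section~4]{KB} without the additional assumption (A8) made there. The
second is the Lipschitz condition on $\lambda$. No regularity of $\lambda$ has to
be assumed, since continuity on $A_0$ comes out of the proof. The third is the
existence of a Lyapunov function for the graph of $\lambda$, which is part of
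both (A6) and (A6)$'$ in \cite{KB}.

The steps of the original proof are replaced as follows.
\begin{enumerate}[label=(\roman*)]
\item Lemmas 2.3--2.5 of \cite{KB} establish convexity, upper semicontinuity and
linear growth of the averaged drifts, so that the general theory of differential
inclusions applies. We need none of these properties. The only solutions we
construct are limit paths, and these form a compact set automatically.
\item The tracking and continuous dependence results, Lemmas 3.1, 3.3, 3.7 and
3.8 of \cite{KB}, have no counterpart. The iterates are never compared with the
solution of another equation. The exact identities in \eqref{slopes} suffice.
\item Lemmas 3.2 and 3.9 of \cite{KB} identify the limiting relaxed controls, and
rest on the compactness of the space of such controls. We keep their martingale,
in Lemma~\ref{noise}. The rest reduces to \eqref{id1}--\eqref{id3}, which involve
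only fixed continuous functions on one compact space.
\item Lemmas 3.4--3.6 of \cite{KB} treat the faster time-scale through chain
transitivity for the coupled inclusion. Along a chain, $\theta$ can drift by
small jumps, and the Lyapunov function is used to control this. Along a limit
path, $\theta$ is constant for all time, so Lemma~\ref{attr} applies to one value
of $\theta$ at a time. It covers global and local attractors together.
\end{enumerate}

\section{Conclusion}
\label{concl}

The convergence theorem of Karmakar and Bhatnagar, with its corollary and its
local version, follows from one averaging lemma applied on two clocks. The lemma
needs only compactness, continuity and the convergence of the series in
Lemma~\ref{noise}. As in \cite{KB}, boundedness of the iterates is an assumption,
and has to be verified separately in applications.

\begin{thebibliography}{99}

\bibitem{BHS} M. Bena\"im, J. Hofbauer and S. Sorin. Stochastic approximations
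and differential inclusions. \emph{SIAM J. Control Optim.} 44(1):328--348, 2005.

\bibitem{borkartt} V. S. Borkar. Stochastic approximation with two time scales.
\emph{Systems Control Lett.} 29(5):291--294, 1997.

\bibitem{borkar} V. S. Borkar. Stochastic approximation with `controlled Markov'
noise. \emph{Systems Control Lett.} 55(2):139--145, 2006.

\bibitem{borkargen} V. S. Borkar. Stochastic approximation with two time scales:
the general case. arXiv:2412.19872.

\bibitem{dai} J. G. Dai. On positive Harris recurrence of multiclass queueing
networks: a unified approach via fluid limit models. \emph{Ann. Appl. Probab.}
5(1):49--77, 1995.

\bibitem{KB} P. Karmakar and S. Bhatnagar. Two time-scale stochastic
approximation with controlled Markov noise and off-policy temporal-difference
learning. \emph{Math. Oper. Res.} 43(1):130--151, 2018. arXiv:1503.09105.

\bibitem{kurtz} T. G. Kurtz. Averaging for martingale problems and stochastic
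approximation. In \emph{Applied Stochastic Analysis}, Lecture Notes in Control
and Information Sciences 177, pages 186--209. Springer, 1992.

\bibitem{KC} H. J. Kushner and D. S. Clark. \emph{Stochastic Approximation
Methods for Constrained and Unconstrained Systems}. Springer, 1978.

\bibitem{KS} H. J. Kushner and A. Shwartz. An invariant measure approach to the
convergence of stochastic approximations with state dependent noise.
\emph{SIAM J. Control Optim.} 22(1):13--27, 1984.

\bibitem{KY} H. J. Kushner and G. G. Yin. \emph{Stochastic Approximation and
Recursive Algorithms and Applications}, 2nd edition. Springer, 2003.

\bibitem{MCLZ} V. Mahadevan, C. Chen, S. D. Liu and S. Zhang. Convergence of
two-timescale Markovian stochastic approximations with applications in
reinforcement learning. arXiv:2605.31172, 2026.

\bibitem{YB1} V. G. Yaji and S. Bhatnagar. Stochastic recursive inclusions with
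non-additive iterate-dependent Markov noise. arXiv:1607.04735.

\bibitem{YB2} V. G. Yaji and S. Bhatnagar. Stochastic recursive inclusions in two
timescales with nonadditive iterate-dependent Markov noise. \emph{Math. Oper.
Res.} 45(4):1405--1444, 2020. arXiv:1611.05961.

\end{thebibliography}
\end{document}
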